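\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\vep}{\varepsilon}
\newcommand{\da}{\partial_t^\alpha}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ob}{\overline\Omega}
\allowdisplaybreaks

\begin{document}
\title[Blow-up for time-fractional wave equations]{Strain blow-up for one-dimensional time-fractional wave equations with increasing stress laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
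We consider the scalar equation $\partial_t^\alpha u-\sigma(u_x)_x=f$ of nonlinear viscoelasticity with a power-law memory. For $\alpha\le1$, the monotonicity of $\sigma$ alone keeps the strain $u_x$ bounded. We prove that this fails for every $\alpha\in(1,2)$: there are a smooth stress law with $\sigma'>0$ and a smooth compactly supported force such that the solution starting from rest blows up in finite time. The stress law can be chosen with $0<\sigma'\le2$. Alternatively, it can be chosen uniformly close to any prescribed smooth law with positive derivative, for instance to Hooke's law. The proofs combine parametric resonance with a weighted fractional chain-rule inequality.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega=(-1,1)$ and $1<\alpha<2$. We study the Cauchy--Dirichlet problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
\da u-\sigma(u_x)_x&=f&&\text{in }(0,\infty)\times\Omega,\\
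u&=0&&\text{on }(0,\infty)\times\partial\Omega,\\
u=u_t&=0&&\text{on }\{0\}\times\Omega,
\end{aligned}\right.
\end{equation}
where $\da u:=I^{2-\alpha}u_{tt}$ is the \emph{Caputo derivative} and
$$
(I^rw)(t):=\frac1{\Gamma(r)}\int_0^t(t-s)^{r-1}w(s)\,ds .
$$
The \emph{stress law} $\sigma$ is subject to the following condition:
\begin{enumerate}
\item[(S)] $\sigma\in C^\infty(\R)$ and $\sigma'(v)>0$ for all $v\in\R$.
\end{enumerate}
Applying $I^{\alpha-1}$ turns \eqref{P} into the Volterra equation
\begin{equation}\label{Vol}
u_t=k*\sigma(u_x)_x+k*f,\qquad k(t)=t^{\alpha-2}/\Gamma(\alpha-1).
\end{equation}
It describes a viscoelastic body with a singular relaxation kernel, and it lies between the quasilinear heat and wave equations (see \cite{RHN}).

Whether a singular kernel keeps large solutions smooth is an old question. Local and small solutions of equations of this type were studied by Londen \cite{Lo}, Pr\"uss \cite{Pr} and Cl\'ement--Londen--Simonett \cite{CLS}. For large data, Gripenberg \cite{G93,G94a,G94b} and Engler \cite{E95} constructed global weak and strong solutions, and Engler \cite{E96} obtained global smooth solutions in one dimension for kernels corresponding to $\alpha<4/3$. The large-data theory relies on global hypotheses on $\sigma'$, the typical one being
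\begin{equation}\label{UE}
0<\inf\sigma'\le\sup\sigma'<\infty .
\end{equation}
For $0<\alpha\le1$ no such hypothesis is needed to bound the strain $u_x$, since (S) already gives a maximum principle (see Remark \ref{R:sub}). To our knowledge, it has not been decided for any $\alpha\in(1,2)$ whether (S) suffices for global regularity, and no smooth solution to the scalar one-dimensional problem \eqref{P} has been shown to break down.

The purpose of this paper is to answer this question in the negative for \emph{every} $\alpha\in(1,2)$, including the range $\alpha<4/3$. Blow-up occurs even if the upper bound in \eqref{UE} is kept (Theorem \ref{T:A}). It also occurs for arbitrarily small uniform perturbations of any law satisfying (S) (Theorem \ref{T:B}). Our stress laws are specially constructed and violate \eqref{UE}, so the uniformly elliptic problem for $\alpha\ge4/3$ is not settled here.

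The mechanism is as follows. When the strain increases in time, an oscillation of $\sigma'$ acts on short waves as a time-dependent modulus. Such a modulus can amplify a very small oscillating force into an impulse of size $\tau^{2-\alpha}$ within a time $\tau$. If $K$ such impulses, at shorter and shorter wavelengths, are placed in a fixed time interval, then they raise the strain by an amount of order $K^{\alpha-1}$. There are two main difficulties. The size of the impulse must be independent of the wavelength, which requires a nonlinear instability argument. Moreover, each oscillation of $\sigma'$ has to be switched off before the next one begins, so this argument must be carried out for a degenerate equation.

Several ideas are borrowed. Amplification by a time-dependent modulus goes back, for linear hyperbolic equations, to Colombini--De Giorgi--Spagnolo \cite{CDS} and Colombini--Spagnolo \cite{CS}. We pass from linear to nonlinear growth by means of high-order approximate solutions, as Grenier \cite{Gr} did. Building a singularity from infinitely many layers, whose errors add up to a smooth force, is the strategy of C\'ordoba--Mart\'inez-Zoroa \cite{CM} (see also \cite{ABC}). For Kirchhoff equations, forced blow-up with a specially constructed nonlinearity is due to Ghisi--Gobbino \cite{GG}. Our energy estimates use a fractional chain-rule inequality (see \cite{VZ,A19}) in the integrated form stated by Akagi--Nakajima \cite{AN}.

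\medskip\noindent
{\bf Plan of the paper.} The results are stated in Section \ref{S:main}. Section \ref{S:pre} contains the chain-rule inequality and the framework of the iteration. In Section \ref{S:dev} we construct a growing mode (\S\ref{Ss:mode}) and a single impulse (\S\ref{Ss:imp}). Theorems \ref{T:A} and \ref{T:B} are proved in Sections \ref{S:A} and \ref{S:B}, respectively.

\medskip\noindent
{\bf Notation.} We put $\beta:=\alpha-1\in(0,1)$ and $e(t):=t_+^\beta/\Gamma(\alpha)$, so that $I^\alpha F=e*F$. For continuous $F$, the equation $\da z=F$ means $z=I^\alpha F$, and then $z_t=I^\beta F$. We fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. We also fix $\zeta\in C^\infty(\R)$ with $\zeta=0$ on $(-\infty,1]$, $\zeta'>0$ on $(1,2)$ and $\zeta=1$ on $[2,\infty)$. The values of the positive constants $c$ and $C$ may change at each occurrence.

\section{Main results}\label{S:main}

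\begin{definition}[Blow-up]
Let $f\in C_c^\infty((0,\infty)\times\Omega)$. We say that \eqref{P} \emph{blows up at time} $T<\infty$ if it has a solution $u\in C^\infty([0,T)\times\Ob)$ such that
$$
\lim_{t\nearrow T}\ \max_{x\in\Ob}u_x(t,x)=\infty .
$$
\end{definition}

Under (S), smooth solutions are unique (see \S\ref{Ss:chain}). Hence blow-up at time $T$ excludes any smooth solution on $[0,T]$.

\begin{theorem}[Blow-up with bounded modulus]\label{T:A}
For every $\alpha\in(1,2)$ there exist $\sigma\in C^\infty(\R)$ and $f\in C_c^\infty((0,\infty)\times\Omega)$ such that
$$
0<\sigma'\le2\ \text{ on }\R,\qquad\sigma(v)=v\ \text{ for }v\le1,
$$
and \eqref{P} blows up at some time $T\le1$.
\end{theorem}

The law constructed for Theorem \ref{T:A} is bounded above. The next theorem shows that a growth condition on $\sigma$ does not restore regularity.

\begin{theorem}[Blow-up near an arbitrary stress law]\label{T:B}
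Let $\alpha\in(1,2)$, let $\sigma_0$ satisfy {\rm(S)}, and let $M,\vep>0$. Then there exist $\sigma$ satisfying {\rm(S)} and $f\in C_c^\infty((0,\infty)\times\Omega)$ such that
$$
|\sigma-\sigma_0|\le\vep\ \text{ on }\R,\qquad\sigma=\sigma_0\ \text{ on }(-\infty,M],
$$
and \eqref{P} blows up at some time $T\le1$.
\end{theorem}

In both theorems $u$ vanishes for $|x|\ge1/2$, so the boundary plays no role. For $\sigma_0(v)=v$, Theorem \ref{T:B} gives blow-up of both the strain and the stress.

\begin{remark}[Sharpness of the condition $\alpha>1$]\label{R:sub}
Let $0<\alpha\le1$, assume (S), and let $u$ be a smooth solution with $u(0)=0$ and $f\in C_c^\infty((0,\infty)\times\Omega)$. Then $z:=\pm u_x-\|f_x\|_\infty t^\alpha/\Gamma(1+\alpha)$ satisfies $\da z\le(\sigma'(u_x)z_x)_x$, and $z_x=0$ on $\partial\Omega$. Testing by $z_+$ and using the chain rule (for $\alpha<1$, see \cite[Proposition 4.2]{AN}), we find that $z\le0$. Thus the strain cannot blow up for such $\alpha$.
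\end{remark}

\section{Preliminaries}\label{S:pre}

\subsection{A weighted chain-rule inequality}\label{Ss:chain}

Let $H$ be a real Hilbert space, $F\in C([0,s];H)$ and $z=I^\alpha F$, so that $F=(d/dt)I^{1-\beta}z_t$. We use \cite[Proposition 4.2 (i)]{AN} for the functional $\frac12\|\cdot\|_H^2$, which states that
\begin{equation}\label{chain}
\int_0^t(F,z_t)_H\,dr\ge\frac12\big(I^{1-\beta}\|z_t\|_H^2\big)(t)\qquad\text{for }0\le t\le s.
\end{equation}

This yields uniqueness. Indeed, under (S) the difference $z$ of two smooth solutions satisfies $\da z=(az_x)_x$ with a smooth $a>0$. Testing by $z_t$ gives $\int_\Omega az_x^2\le\int_0^t\int_\Omega a_tz_x^2$, and so $z=0$ by Gronwall's lemma.

\begin{lemma}\label{L:chain}
Suppose in addition that $F$ vanishes near $0$. Let $p\ge2$ and $\cE:=\int_0^st^{-p-\beta}\|z_t\|_H^2\,dt$. Then
\begin{gather*}
\int_0^st^{-p}(F,z_t)_H\,dt\ge c_p\,\cE,\qquad c_p:=\frac{\Gamma(p+\beta)}{2\Gamma(p)},\\
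\|z(s)\|_H^2\le s^{p+\alpha}\cE,\qquad\int_0^st^{-p-\beta-2}\|z\|_H^2\,dt\le\cE .
\end{gather*}
Moreover, $c_p\to\infty$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Write $t^{-p}=s^{-p}+p\int_t^sr^{-p-1}dr$ and apply \eqref{chain}. The first integral is then at least $\frac12\int_0^sK(t)\|z_t\|_H^2\,dt$, where
\begin{align*}
\Gamma(1-\beta)K(t)&=s^{-p}(s-t)^{-\beta}+p\int_t^sr^{-p-1}(r-t)^{-\beta}dr\\
&\ge p\int_t^\infty r^{-p-1}(r-t)^{-\beta}dr=2c_p\Gamma(1-\beta)t^{-p-\beta}.
\end{align*}
The other two estimates follow from the inequalities of Cauchy--Schwarz and Hardy, and $2c_p\sim p^\beta$ by Stirling's formula.
\end{proof}

\subsection{Configurations}

We construct the solution and the stress law together.

\begin{definition}\label{D:conf}
A \emph{configuration} is a tuple $\cC=(t_0,T,\ell,u,\sigma)$ with $0<t_0<T$ and $\ell>0$ such that:
\begin{enumerate}
\item[(i)] $u\in C^\infty([0,T]\times\Ob)$ vanishes near $t=0$ and for $|x|\ge1/2$;
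\item[(ii)] $\sigma\in C^\infty(\R)$ is nondecreasing, and is constant on $[\ell,\infty)$;
\item[(iii)] $u_{xt}>0$ wherever $u_x\ge\ell$, and the \emph{level} $L:=\max u_x(t_0,\cdot)$ exceeds $\ell$.
\end{enumerate}
Its \emph{force} is $f[\cC]:=\da u-\sigma(u_x)_x$. A configuration $\tilde\cC=(\tilde t_0,\tilde T,\tilde\ell,\tilde u,\tilde\sigma)$, with level $\tilde L$, is an \emph{$(m,\vep)$-extension} of $\cC$ if
\begin{gather}
t_0<\tilde t_0<\tilde T\le T,\qquad\tilde\ell\ge\ell,\qquad\tilde\sigma=\sigma\ \text{ on }(-\infty,\ell],\nonumber\\
\operatorname{supp}(\tilde u-u)\subset\{t\ge t_0,\ u_x>\ell,\ \tilde u_x>\ell\},\label{supp}\\
\|f[\tilde\cC]-f[\cC]\|_{C^m([0,\tilde T]\times\Ob)}\le\vep .\nonumber
\end{gather}
\end{definition}

Three facts follow directly from the definition. First, once $u_x(t,x)$ has reached $\ell$, it increases strictly in $t$. Second, an $(m,\vep_2)$-extension of an $(m,\vep_1)$-extension is an $(m,\vep_1+\vep_2)$-extension. Third, \eqref{supp} implies $\sigma(\tilde u_x)=\sigma(u_x)$. Thus, writing $\tilde u=u+\varphi$ and $\tilde\sigma=\sigma+\varsigma$, we have
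\begin{equation}\label{diff}
f[\tilde\cC]-f[\cC]=\da\varphi-\varsigma(u_x+\varphi_x)_x .
\end{equation}

\begin{lemma}[Passage to the limit]\label{L:lim}
Let $\cC_n=(t_n,T_n,\ell_n,u^n,\sigma^n)$, $n\ge0$, be configurations such that $\cC_{n+1}$ is an $(n+1,2^{-n})$-extension of $\cC_n$ and $\ell_n\to\infty$. Put $\sigma^\infty:=\lim\sigma^n$ and $T:=\lim t_n$. Then for any $M<\ell_0$ and $\vep>0$ there exist $\varsigma\in C^\infty(\R)$ and $f\in C_c^\infty((0,\infty)\times\Omega)$ such that
$$
\varsigma=0\text{ on }(-\infty,M],\qquad\varsigma'>0\text{ on }(M,\infty),\qquad\|\varsigma\|_{C^1(\R)}\le\vep,
$$
and \eqref{P} with $\sigma=\sigma^\infty+\varsigma$ blows up at time $T$.
\end{lemma}

\begin{proof}
We have $t_n<T\le T_n$. For $j\ge n$, $u^j=u^n$ on $[0,t_n]\times\Ob$ and $\sigma^j=\sigma^n$ on $(-\infty,\ell_n]$. Hence $u:=\lim u^n$ is smooth on $[0,T)\times\Ob$, and $\sigma^\infty$ is smooth. The forces converge in $C^\infty([0,T]\times\Ob)$ to some $f^\infty$, and $\da u-\sigma^\infty(u_x)_x=f^\infty$ for $t<T$. By \eqref{supp},
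\begin{equation}\label{min}
\min\{u_x,\ell_n\}=\min\{u^n_x,\ell_n\}\quad\text{on }[0,T)\times\Ob .
\end{equation}
In particular, $\max u_x(t,\cdot)\ge\ell_n$ for $t\in[t_n,T)$.

Let $\zeta_n(v):=\zeta(1+(v-M)/(\ell_n-M))$. By \eqref{min}, $\zeta_n(u_x)=\zeta_n(u^n_x)$, and this function is smooth up to $t=T$. If $\vep_n>0$ decreases fast enough, then $\varsigma:=\sum\vep_n\zeta_n$ has the stated properties and $f:=f^\infty-\sum\vep_n\zeta_n(u^n_x)_x$ belongs to $C^\infty([0,T]\times\Ob)$. The function $u$ solves \eqref{P} with this force. Since $f$ vanishes near $t=0$ and for $|x|\ge1/2$, it extends to an element of $C_c^\infty((0,\infty)\times\Omega)$.
\end{proof}

Both iterations start from the following configuration. Given $\sigma_0$ satisfying (S) and $L_0>\ell_0>M>0$, put
\begin{equation}\label{init}
\sigma^0(v):=\sigma_0(M)+\int_M^v\Big[1-\zeta\Big(1+\frac{r-M}{\ell_0-M}\Big)\Big]\sigma_0'(r)\,dr .
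\end{equation}
Let $u^0(t,x):=\zeta(t+3/4)\psi(x)$, where $\psi\in C_c^\infty((-1/2,1/2))$ is normalized by $\max u^0_x(1/2,\cdot)=L_0$. Then $\cC_0:=(1/2,1,\ell_0,u^0,\sigma^0)$ is a configuration of level $L_0$.

\section{Auxiliary devices}\label{S:dev}

\subsection{A growing mode}\label{Ss:mode}

For $a\in C((0,\infty))$, the \emph{Green function} of $\da+a$ is the continuous solution of
$$
G(t,s)=e(t-s)-\int_s^te(t-r)a(r)G(r,s)\,dr,\qquad t\ge s>0,
$$
extended by zero for $t<s$. If $F$ vanishes near $0$, then $y(t)=\int_0^tG(t,s)F(s)\,ds$ solves $\da y+ay=F$.

\begin{lemma}\label{L:mode}
For every $\gamma_0\ge2$ there exist $\gamma\ge\gamma_0$, a nonnegative $d\in C^\infty((0,\infty))$ vanishing on $[1,\infty)$, and $Y\in C^\infty((0,2])$ with the following properties, where $b:=d^2$.
\begin{enumerate}
\item[\rm(i)] $|d^{(j)}(t)|\le C_jt^{-\alpha/2-j}$ for $j\ge0$, and $d'(t)\le Cd(t)/t$.
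\item[\rm(ii)] $Y=-I^\alpha(bY)$, $|Y^{(j)}(t)|\le C_jt^{\gamma-j}$ for $j\ge0$, and $P:=-\int_0^1bY\,dt>0$.
\item[\rm(iii)] For each integer $l\ge0$, the Green function of $\da+l^2b$ is bounded in modulus by $C_ls^\beta(t/s)^{\gamma+1/2}$ for $0<s\le t\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: fast growth.} Fix $A\ge320$ with $\log_2(A/8)\ge\gamma_0+1$. For small $h>0$, take $0\le\varrho\in C_c^\infty((1,1+h))$ with $\int\varrho=1$, and set
$$
a(t):=ht^{-\alpha}+A\sum_{j\in\mathbb Z}2^{-j\alpha}\varrho(2^{-j}t).
$$
Then $a>0$ and $a(2t)=2^{-\alpha}a(t)$. Hence the Green function $G_\xi$ of $\da+\xi^2a$ satisfies $G_\xi(2t,2s)=2^\beta G_\xi(t,s)$. Let $\gamma(\xi)$ be the infimum of all $r\ge\beta$ for which $|G_\xi(t,s)|s^{-\beta}(s/t)^r$ is bounded.

Put $J_j:=[2^j,(1+h)2^j]$ and $y:=G_1(\cdot,1+h)$. Then $y=e*\mu$, where $\mu:=\delta_{1+h}-ay\,dt$ and $\delta_{1+h}$ is the Dirac mass. Set $m_j:=|\mu|(J_j)$. We claim that, for all $j\ge0$,
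\begin{equation}\label{cone}
\mu\text{ has a constant sign on }J_j,\qquad|\mu|((0,2^j))\le m_j/20 .
\end{equation}
This holds for $j=0$. Assume it for $j$, and put $e_j:=e(2^j)$. Let $Q$ be the maximum of $|y|$ on $[(1+h)2^j,(1+h)2^{j+1}]$. On this interval, the part of $\mu$ to the right of $J_j$ contributes at most $C(h+Ah^\beta)Q$ to $|y|$. The rest contributes at most $3e_j\cdot21m_j/20$. So $Q\le4e_jm_j$ if $h$ is small, independently of $j$.

On $J_{j+1}$, the contribution of $J_j$ has a fixed sign and modulus at least $e_jm_j/2$, while that of $(0,2^j)$ is at most $3e_jm_j/20$. For small $h$ it follows that $|y|\ge e_jm_j/4$ on $J_{j+1}$. Since $\Gamma(\alpha)\le1$, we get
$$
m_{j+1}\ge Am_j/8,\qquad|\mu|((0,2^{j+1}))\le(21/20+Ch)m_j\le2m_j\le m_{j+1}/20 .
$$
This proves \eqref{cone}, and it also shows that $\gamma(1)\ge\log_2(A/8)\ge\gamma_0+1$.

\emph{Step 2: an upper bound.} Choose $p\ge2$ such that $t^{-p}a(t)$ is nonincreasing. For $s\in[1,2]$, the function $z:=G_\xi(\cdot,s)-e(\cdot-s)$ solves
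$$
\da z+\xi^2az=-\xi^2a\,e(\cdot-s).
$$
The right-hand side vanishes for $t\le1$ and is bounded by $C\xi^2/t$. Test by $t^{-p}z_t$. The term containing $az$ gives a nonnegative integral, so Lemma \ref{L:chain} yields $|z(t)|\le C_\xi t^{(p+\alpha)/2}$. By scaling, $\gamma_*:=\sup_{\xi\ge0}\gamma(\xi)\le(p+\alpha)/2$.

Put $\gamma:=\gamma_*-1/4\ge\gamma_0$. Choose $\xi_0$ with $\gamma(\xi_0)>\gamma$; it is positive because $\gamma(0)=\beta$. Replacing $a$ by $\xi_0^2a$, we may assume that $\gamma(1)>\gamma$ and $\gamma(\xi)<\gamma+1/2$ for all $\xi$.

\emph{Step 3: the mode.} Let $(t_n,s_n)$, with $t_n\in[1,2]$, maximize $|G_1(t,s)|s^{-\beta}(s/t)^\gamma$ over $1\le t/s\le n$. The maxima tend to infinity, and hence so does $|G_1(t_n,s_n)|$. On $[0,t_n]$, the function $Y_n:=G_1(\cdot,s_n)/G_1(t_n,s_n)$ satisfies
$$
|Y_n(t)|\le t^\gamma,\qquad Y_n(t_n)=1,\qquad Y_n=-I^\alpha(aY_n)+o(1).
$$
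The functions $I^\alpha(aY_n)$ are uniformly Lipschitz. A subsequence therefore converges to a nonzero solution of $Y=-I^\alpha(aY)$ on some interval $[0,t_\infty)$, and $|Y(t)|\le t^\gamma$.

Choose $t_*<t_\infty$ with $\int_0^{t_*}aY\,dt\ne0$. Put $d(t):=\sqrt{a(t)}\,[1-\zeta((t-t_*)/h')]$, and continue $Y$ beyond $t_*$ as the solution of $Y=-I^\alpha(d^2Y)$. For small $h'>0$ we still have $\int d^2Y\,dt\ne0$. The bound in (iii) holds for $t\le t_*$ by Step 2, and it extends to any bounded interval by Gronwall's lemma. We now rescale time so that $d=0$ on $[1,\infty)$, and change the sign of $Y$ if necessary. The bounds on $Y^{(j)}$ follow by induction from
$$
Y'(t)=-t^\beta\int_0^1e'(1-r)(bY)(tr)\,dr .\qedhere
$$
\end{proof}

\subsection{A single impulse}\label{Ss:imp}

The essential point of the next proposition is that $c_0$ and $\Lambda$ do not depend on $\vep$ or on the spatial derivatives of $V$.

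\begin{proposition}\label{P:imp}
For each $m\in\N$ there exist $k_0\in\N$ and $c_0,\Lambda>0$, depending only on $\alpha$ and $m$, with the following property. Let $V\in C^\infty([0,T]\times\Ob)$, $x_0\in\Omega$, $0<t_0<t_0+2\tau\le T$ and $\kappa:=V_t(t_0,x_0)$. Assume that
\begin{equation}\label{hyp}
\begin{aligned}
&V_t(\cdot,x_0)\ge\kappa_0>0&&\text{on }[t_0,T],\\
&\tau^{k-1}|\partial_t^kV(\cdot,x_0)|\le\kappa/4&&\text{on }[t_0,t_0+2\tau],\quad2\le k\le k_0 .
\end{aligned}
\end{equation}
Then for every $\vep>0$ there exist a nondecreasing $\varsigma\in C^\infty(\R)$ and a function $\varphi\in C^\infty([0,T]\times\Ob)$, supported in $\{t>t_0,\ |x-x_0|<\vep\}$, such that:
\begin{enumerate}
\item[\rm(a)] $\varsigma=0$ on $(-\infty,V(t_0,x_0)]$, $\varsigma$ is constant on $[V(t_0+\tau,x_0),\infty)$, and $\|\varsigma\|_{C^1}\le\vep$;
\item[\rm(b)] $\|\da\varphi-\varsigma(V+\varphi_x)_x\|_{C^m}\le\vep$ and $|\varphi_{xt}|\le\kappa_0/4$;
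\item[\rm(c)] $F:=\da\varphi_x(\cdot,x_0)$ is supported in $[t_0,t_0+2\tau]$, and
$$
\int F\,dt\ge c_0\kappa_0\tau^{2-\alpha},\qquad\int|F|\,dt\le\Lambda\int F\,dt .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: scaling.} Apply Lemma \ref{L:mode} with $\gamma_0=(m+7)^2$, and put $n:=2m+12$. Constants $p$, $J$, $k_0$, $\delta_0$ will be fixed in this order, depending only on $\alpha$ and $m$. A last parameter $\nu$ will be sent to $0$, and how small it must be may depend on everything. Constants denoted by $C$ are independent of $V,\tau,\kappa_0,\delta_0,\nu$.

Set
$$
W(t,x):=\frac{V(t_0+\tau t,x_0+x)-V(t_0,x_0)}{\kappa\tau},\quad w:=W(\cdot,0),\quad\delta:=\frac{\delta_0\kappa_0}\kappa\le\delta_0 .
$$
Then $w(0)=0$ and $w'\ge\delta/\delta_0$ for $t\ge0$. On $[0,2]$ we have $1/2\le w'\le3/2$ and $|w^{(k)}|\le1/4$ for $2\le k\le k_0$. We construct $\varphi,\varsigma$ for $W$. The required functions are then
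\begin{equation}\label{back}
\kappa\tau\,\varphi\Big(\frac{t-t_0}\tau,x-x_0\Big),\qquad\kappa\tau^{1-\alpha}\varsigma\Big(\frac{v-V(t_0,x_0)}{\kappa\tau}\Big).
\end{equation}

Define $g$ on $(0,\infty)$, up to a constant, by $g'(w(t))=b(t)$ for $t\le1$ and $g'=0$ on $[w(1),\infty)$. Lemma \ref{L:mode} (i) gives, for $1\le j\le k_0$,
\begin{equation}\label{g}
|g^{(j)}(v)|\le C_jv^{1-\alpha-j},\quad|g''(v)|\le Cv^{-1-\alpha/2}\sqrt{g'(v)},\quad g''(v)\le\frac{Cg'(v)}v,
\end{equation}
with constants independent of $k_0$. Introduce
$$
\lambda:=\nu^{m+7},\qquad X:=x/\nu^4,\qquad\theta:=x/\lambda,\qquad D:=\partial_\theta+\nu^{m+3}\partial_X .
$$
Thus $D$ represents $\lambda\partial_x$. We treat $(X,\theta)\in\R\times(\R/2\pi\mathbb Z)$ as independent variables and write $\|\cdot\|_s$ for the $H^s$ norm in these variables. Put
$$
v_0(t,X):=w(t)+\chi(X/6)\big(W(t,\nu^4X)-w(t)\big).
$$
The function $v_0-w$ and each of its derivatives are $O(\nu^4)$. So we may assume that the finitely many of them used below are bounded by $\nu^3$. Let $N(y):=g(v_0+y)-g(v_0)$. In Steps 2--4 we work on $\nu\le t\le2$, and all unknowns vanish for $t\le\nu$.

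\emph{Step 2: an approximate solution.} Let $Y_\nu:=-I^\alpha[(1-\chi(t/\nu))bY]$, so that $|Y_\nu|\le Ct^\gamma$. Since $Y_\nu-Y=I^\alpha[\chi(t/\nu)bY]$, the function
$$
r:=\da Y_\nu+bY_\nu=b\,\big(Y_\nu-Y+\chi(t/\nu)Y\big)
$$
is supported in $[\nu,1]$ and satisfies
\begin{equation}\label{seed}
|r^{(j)}|\le C\nu^{\gamma-\alpha-j}\qquad\text{for }j\le m .
\end{equation}
Put $\Phi^0:=\delta\chi(X)Y_\nu\sin\theta$ and $S:=\delta\chi(X)r\sin\theta$. Then $\cL\Phi^0=S$, where $\cL:=\da-b\,\partial_\theta^2$. Our goal is to solve
\begin{equation}\label{cell}
\da\Phi=D[N(D\Phi)]+S .
\end{equation}

Let $N_J$ be the Taylor polynomial of $N$ of degree $J$ at $y=0$, and define
$$
R(\Phi):=D[N_J(D\Phi)]-b\,\Phi_{\theta\theta},\qquad\Phi^{i+1}:=\Phi^0+\cL^{-1}R(\Phi^i).
$$
Each $\Phi^i$ is a trigonometric polynomial in $\theta$ of degree at most $J^i$ and is supported in $|X|\le2$. The operator $\cL^{-1}$ is applied to each Fourier mode through its Green function. By Lemma \ref{L:mode} (iii), for such functions and $q\ge\gamma+1$,
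\begin{equation}\label{inv}
\|F(t)\|_s\le t^{q-\alpha}\ \text{ for all }t\quad\Longrightarrow\quad\|\cL^{-1}F\|_s+t^\alpha\|\da\cL^{-1}F\|_s\le Ct^q .
\end{equation}
Put $\vartheta:=\delta+\nu$. Recall that $g'(w)=b$ and $t\ge\nu$. If $s\ge2$ and $\|\Phi\|_{s+2},\|\Psi\|_{s+2}\le C\delta t^\gamma$, then \eqref{g} gives
\begin{align}
\|R(\Phi)-R(\Psi)\|_s&\le Ct^{-\alpha}\big(\nu^{m+3}+\nu^3/t+\delta t^{\gamma-1}\big)\|\Phi-\Psi\|_{s+2}\nonumber\\
&\le C\vartheta t^{1-\alpha}\|\Phi-\Psi\|_{s+2}.\label{R}
\end{align}
We apply \eqref{inv} and \eqref{R} alternately, starting from $R(0)=0$ and the Sobolev index $n+4+2J$. Only finitely many derivatives of $g$ occur, and this determines $k_0$ in terms of $J$. For $0\le i<J$ we obtain
\begin{equation}\label{iter}
\|\Phi^{i+1}-\Phi^i\|_{n+4}+t^\alpha\|\da(\Phi^{i+1}-\Phi^i)\|_{n+4}\le C\vartheta\delta\,t^{\gamma+i+1}.
\end{equation}
In particular, $\|\Phi^J\|_{n+4}+t\|\Phi^J_t\|_{n+4}\le C\delta t^\gamma$. The error is
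\begin{align*}
E&:=D[N(D\Phi^J)]+S-\da\Phi^J\\
&\phantom{:}=R(\Phi^J)-R(\Phi^{J-1})+D[(N-N_J)(D\Phi^J)].
\end{align*}
The last term has $H^n$ norm at most $Ct^{1-\alpha}(\delta t^{\gamma-1})^{J+1}$. Therefore
\begin{equation}\label{E}
\|E\|_n\le C\vartheta\delta\,t^J,\qquad E=0\ \text{ for }|X|\ge2 .
\end{equation}

\emph{Step 3: the remainder.} Write $\Phi=\Phi^J+Z$, $v_1:=v_0+D\Phi^J$ and $v:=v_1+DZ$. Then \eqref{cell} becomes
\begin{equation}\label{Z}
\da Z=D[g(v)-g(v_1)]+E .
\end{equation}
We first derive an a priori estimate on an interval $[\nu,s]$ on which
\begin{equation}\label{boot}
t^{-1}\|Z\|_n+\|Z_t\|_{n-2}\le c_*,
\end{equation}
where $c_*$ is a small constant depending only on $n$. If $\delta_0$ and $\nu$ are small, then $v$ and $v_1$ lie in $[t/4,2t]$, and their time derivatives lie in $[0,2]$. Moreover, the spatial derivatives of $v_1$ of orders $1,\dots,n+1$, and those of $DZ$ of order at most $n-3$, are bounded by $t$. Put
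$$
a:=g'(v),\qquad\cA^2:=\sum_{|\iota|\le n}\|\sqrt a\,D\partial^\iota Z\|_0^2,
$$
where $\partial^\iota$ denotes derivatives in $(X,\theta)$. By \eqref{g} and $v_t\ge0$, we have $a_t\le Ca/t$.

For $|\iota|\le n$ we claim that
\begin{equation}\label{comm}
\begin{gathered}
\partial^\iota D[g(v)-g(v_1)]=D(aD\partial^\iota Z)+H_\iota,\\
\|H_\iota\|_0\le C\big(t^{-\alpha/2}\cA+t^{-\alpha}\|Z\|_n\big).
\end{gathered}
\end{equation}
Indeed, $H_\iota$ is a sum, with bounded coefficients, of terms of three kinds.
\begin{itemize}
\item Terms $g''(v)\,\partial v\,D\partial^{\iota'}Z$ with $|\iota'|\le n$. By the second bound in \eqref{g}, their norms are at most $Ct^{-\alpha/2}\cA$.
\item Products of $g^{(j)}(v)$ with $j$ derivatives of $v_1$ or $DZ$, in which $DZ$ occurs and is differentiated at most $n-1$ times. At most one derivative of $DZ$ has order above $n-3$. So their norms are at most $Ct^{1-\alpha-j}t^{j-1}\|Z\|_n$.
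\item Products of $g^{(j)}(v)-g^{(j)}(v_1)$ with $j$ derivatives of $v_1$. Their norms are at most $Ct^{-\alpha-j}t^j\|DZ\|_0$.
\end{itemize}

Apply $\partial^\iota$ to \eqref{Z}, test by $t^{-p}\partial^\iota Z_t$ and sum over $\iota$. Lemma \ref{L:chain}, with $\cE=\int_\nu^st^{-p-\beta}\|Z_t\|_n^2\,dt$, gives
\begin{align*}
c_p\cE+\frac{p-C}2\int_\nu^s\frac{\cA^2}{t^{p+1}}\,dt
&\le C\int_\nu^st^{-p}\big(t^{-\alpha/2}\cA+t^{-\alpha}\|Z\|_n+\|E\|_n\big)\|Z_t\|_n\,dt\\
&\le C\Big(\int_\nu^s\frac{\cA^2}{t^{p+1}}\,dt+\cE+\int_\nu^st^{\beta-p}\|E\|_n^2\,dt\Big).
\end{align*}
Here $C$ involves only \eqref{g} with $j\le n+2$ and the pointwise bounds listed after \eqref{boot}. Hence it is independent of $p$ and $J$. Fix $p\ge2\gamma$ so large that the first two terms on the right can be absorbed, and then fix $J\ge p/2$. By \eqref{E}, $\cE\le C\vartheta^2\delta^2$. Lemma \ref{L:chain}, equation \eqref{Z} and the identity $Z_t=I^\beta\da Z$ now yield
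\begin{equation}\label{Zest}
\|Z\|_n+t^\alpha\|\da Z\|_{n-2}+t\|Z_t\|_{n-2}\le C\vartheta\delta\,t^\gamma .
\end{equation}
For small $\delta_0$ this improves \eqref{boot} strictly.

To construct $Z$, apply the Fourier projection onto a ball of radius $K$ to the right-hand side of \eqref{Z}. This gives a Volterra equation with a locally Lipschitz nonlinearity in the range of the projection. The estimates above apply to it unchanged, so its solution exists up to $t=2$ and obeys \eqref{Zest}. Letting $K\to\infty$ and using Ascoli's theorem locally in $X$, we obtain a solution $Z\in C([0,2];H^{n-1})$ of \eqref{Z} satisfying \eqref{Zest}. The identity
\begin{equation}\label{dt}
\partial_t^{j+1}\Phi=I^\beta\partial_t^j\big(D[N(D\Phi)]+S\big)
\end{equation}
shows inductively that $\partial_t^j\Phi\in C([0,2];H^{n-1-2j})$ for $j\le m+2$. Hence $\da\Phi$ is of class $C^{m+2}$.

\emph{Step 4: spatial decay.} Write \eqref{Z} as $\da Z=D(\bar aDZ)+E$, where $\bar a:=\int_0^1g'(v_1+sDZ)\,ds$. Then $0\le\bar a\le Ct^{-\alpha}$ and $\bar a_t\le C\bar a/t$. The weight
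$$
\omega(X):=\exp\big(\nu^{-1}\min\{1,(|X|-2)_+\}\big)
$$
satisfies $|D\omega|\le\omega$ and $\omega E=E$. Test by $t^{-p}\omega^2Z_t$. The only new term is bounded by $Ct^{-p-\alpha/2}\|\omega\sqrt{\bar a}DZ\|_0\|\omega Z_t\|_0$. It is absorbed as in Step 3, provided $p$ was chosen large enough. We conclude that $\|\omega Z\|_0\le C$.

On $\{|X|\ge3\}$ we have $\Phi=Z$, and so the $L^2$ norm of $\Phi$ there is at most $C\exp(-1/\nu)$. Interpolating with \eqref{Zest} and using \eqref{dt}, which is local in $(X,\theta)$, we find that
\begin{equation}\label{tail}
\|\Phi\|_{C^{m+2}([0,2]\times\{|X|\ge3\})}=O(\nu^q)\qquad\text{for every }q .
\end{equation}
From here on, the constants in $O(\cdot)$ may depend on everything but $\nu$.

\emph{Step 5: conclusion.} Let $\chi_3:=\chi(X/3)$. Put $\varsigma(v):=0$ for $v\le0$, and
\begin{align*}
\varsigma(v)&:=\lambda^2\int_0^v\big(1-\chi(8s/\nu)\big)g'(s)\,ds&&\text{for }v>0,\\
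\varphi(t,x)&:=\lambda\,(\chi_3\Phi)(t,x/\nu^4,x/\lambda)&&\text{for }t\le2 .
\end{align*}
Then $\varsigma'=\lambda^2g'$ on $[\nu/4,\infty)$ and $\|\varsigma\|_{C^{m+1}}=O(\lambda^2\nu^{-m-2})$. This gives (a). For $t\le2$,
$$
\da\varphi-\varsigma(W+\varphi_x)_x=\lambda S-\varsigma(W)_x+\lambda\big\{\chi_3D[N(D\Phi)]-D[N(D(\chi_3\Phi))]\big\}.
$$
The braces vanish for $|X|\le3$. By \eqref{seed}, \eqref{tail} and the choice of $\gamma_0$, all three terms tend to $0$ in $C^m$ as $\nu\to0$.

For $3/2\le t\le2$ and small $\delta_0$, both $v_0$ and $v$ exceed $w(1)$, so $\da\varphi=0$. We extend $\da\varphi$ by zero for $t>2$, which defines $\varphi$ for all later times. Since $|\da\varphi_x|\le C\delta$, we have
$$
|\varphi_{xt}|=|I^\beta\da\varphi_x|\le C\delta\le\delta/(8\delta_0)
$$
for small $\delta_0$. On the support of $\varphi$ we have $W_t\ge\delta/(2\delta_0)$ for small $\nu$. Hence $W$ and $W+\varphi_x$ stay above $w(1)$ there for $t\ge2$. So the error equals $-\varsigma(W)_x$ for $t\ge2$, and (b) follows.

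By \eqref{iter} and \eqref{Zest}, the function $F=\da\varphi_x(\cdot,0)$ satisfies
$$
\big|F+\delta(1-\chi(t/\nu))bY\big|\le C\vartheta\delta\quad\text{on }[0,2].
$$
Thus $\int F>\delta P/2$ and $\int|F|\le C\delta$ if $\delta_0$ and $\nu$ are small. After the scaling \eqref{back}, this is (c) with $c_0=\delta_0P/2$.

Finally, with $\nu$ fixed, we mollify the compactly supported $C^{m+2}$ function $\da\varphi$. This makes $\varphi$ smooth and changes it arbitrarily little in $C^{m+2}$, so all the assertions persist.
\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:A}

We first show that many impulses raise the strain by a prescribed amount.

\begin{proposition}[Raising the strain]\label{P:strain}
Let $\cC$ be a configuration, $m\in\N$ and $\vep,h>0$. Then $\cC$ has an $(m,\vep)$-extension with
$$
L+h\le\tilde\ell<\tilde L\le L+2h,\qquad\|\tilde\sigma-\sigma\|_{C^1}\le\vep .
$$
\end{proposition}

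\begin{proof}
Let $V:=u_x$, let $x_0$ maximize $V(t_0,\cdot)$, and put $\kappa_0:=\min_{[t_0,T]}V_t(\cdot,x_0)>0$. Fix $\Delta\in(0,T-t_0)$ with $\Delta(\|V_t\|_\infty+\kappa_0)\le h$. Let $R\ge4$ be a large constant depending only on $\alpha$ and $m$. For large $K\in\N$, put $\tau:=\Delta/(KR)$ and $t_j:=t_0+jR\tau$.

Starting from $\cC_0=\cC$, we construct configurations $\cC_j=(t_j,T,\ell_j,u^j,\sigma^j)$, $j\le K$, such that $V^j:=u^j_x$ satisfies
$$
V^j(t_j,x_0)>\ell_j,\qquad V^j(\cdot,x_0)=V(\cdot,x_0)+\sum_{i<j}y_i,\qquad y_i=I^\alpha F_i .
$$
Here $F_i$ is as in Proposition \ref{P:imp} (c), with $t_i$ in place of $t_0$.

Suppose that $\cC_j$ has been constructed, with $j<K$. Put $P_i:=\int F_i$. For $t\ge t_{i+1}$ and $0\le k\le k_0$, property (c) gives
\begin{equation}\label{yi}
\big|y_i^{(k)}(t)-P_ie^{(k)}(t-t_i)\big|\le\frac{C\Lambda}RP_i\big|e^{(k)}(t-t_i)\big|\le\frac12P_i\big|e^{(k)}(t-t_i)\big| .
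\end{equation}
In particular, $y_i$ and $y_i'$ are positive there. For $i<j$, $t\ge t_j$ and $2\le k\le k_0$, it also follows that
$$
\tau^{k-1}|y_i^{(k)}(t)|\le(C/R)\,y_i'(t_j)\le y_i'(t_j)/4 .
$$
For large $K$ we have $\tau^{k-1}|\partial_t^kV|\le\kappa_0/4$ for these $k$. Adding these bounds, we see that $V^j$ satisfies \eqref{hyp} at $(t_j,x_0)$, with the same $\kappa_0$ for every $j$.

Choose $\vep_j\le\vep/K$ so small that $V^j(t_j,x)>\ell_j$ and $V^j_t(t,x)\ge\kappa_0/2$ for $t\ge t_j$ and $|x-x_0|<\vep_j$. Apply Proposition \ref{P:imp} with $\vep_j$, and set
$$
u^{j+1}:=u^j+\varphi,\qquad\sigma^{j+1}:=\sigma^j+\varsigma,\qquad\ell_{j+1}:=V^j(t_j+\tau,x_0).
$$
Then $V^{j+1}_t\ge\kappa_0/4$ on the same strip, and $V^{j+1}(t_{j+1},x_0)>\ell_{j+1}$ because $y_j(t_{j+1})>0$. In view of \eqref{diff}, $\cC_{j+1}$ is an $(m,\vep/K)$-extension of $\cC_j$.

Let $L_j$ be the level of $\cC_j$. By (c) and \eqref{yi},
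$$
L_K-L\ge\sum_{i<K}y_i(t_K)\ge\frac{c_0\kappa_0}2\,\tau^{2-\alpha}\sum_{i=1}^Ke(iR\tau)\ge cK^{\alpha-1},
$$
where $c>0$ is independent of $K$. Thus $L_K>L+h$ for large $K$. On the other hand, by (b),
$$
L_{j+1}-L_j\le(\Delta/K)\big(\|V_t\|_\infty+K\kappa_0/4\big)\le h .
$$
Take the first $j$ with $L_j>L+h$, and replace $\ell_j$ by $\max\{\ell_j,L+h\}$ in $\cC_j$. This is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Start from the configuration $\cC_0$ defined after \eqref{init}, with $\sigma_0(v)=v$ and $M=1$. Obtain $\cC_{n+1}$ from $\cC_n$ by Proposition \ref{P:strain} with $m=n+1$, $\vep=2^{-n-2}$ and $h=1$. Then $\ell_n\to\infty$ and $0\le(\sigma^\infty)'\le3/2$, and $\sigma^\infty(v)=v$ for $v\le1$. Lemma \ref{L:lim} with $\vep=1/2$ gives the assertion.
\end{proof}

\section{Proof of Theorem \ref{T:B}}\label{S:B}

To follow a prescribed law, we must also raise the stress by a given amount while the strain hardly changes. This is possible at a sufficiently flat maximum of the strain, so we begin by producing one.

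\begin{lemma}[Flattening the maximum]\label{L:flat}
Let $\cC$ be a configuration, $m\in\N$, $\vep>0$, and let $k\ge2$ be even. Then $\cC$ has an $(m,\vep)$-extension with $L<\tilde L\le L+\vep$ and $|\tilde\sigma-\sigma|\le\vep$ such that, for some $x_0\in\Omega$ and $c,C>0$,
\begin{equation}\label{flat}
c|x-x_0|^k\le\tilde L-\tilde u_x(\tilde t_0,x)\le C|x-x_0|^k\qquad\text{for }x\in\Ob .
\end{equation}
\end{lemma}

\begin{proof}
Let $V:=u_x$. Choose $\tilde t_0\in(t_0,T)$ such that $L_1:=\max V(\tilde t_0,\cdot)<L+\vep$, and let $x_0$ be a maximizer. Note that $L_1>L$. For small $\lambda>0$, put
$$
\tau:=\lambda^{1/(m+2)},\qquad A:=\tau^{-\beta/2},\qquad\rho_j:=\lambda A^{j-n},
$$
where the integer $n\ge2m(m+2)/\beta$ is fixed. Then $\rho_0\le\lambda^{m+1}$, $\rho_n=\lambda=o(\tau)$ and $A\tau^\beta=A^{-1}$. Fix times $t_0<s_0<\dots<s_n<\tilde t_0$ with $V(s_0,x_0)>\ell$. Set $v_j:=V(s_j,x_0)$, $\kappa_j:=V_t(s_j,x_0)>0$ and
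$$
\varsigma(v):=\lambda^2A\sum_{j=1}^n\zeta\Big(\frac{v-v_j}\tau\Big).
$$
Then $\|\varsigma\|_{C^{m+1}}=O(\lambda)$. We take $\tilde\sigma=\sigma+\varsigma$ and look for $\tilde u=u+\lambda\phi(t,\theta)$, where $\theta=(x-x_0)/\lambda$. The right-hand side of \eqref{diff} equals
\begin{equation}\label{res}
\lambda\Big(\da\phi-\sum_{j=1}^n\cN_j(\phi)\Big)-\varsigma(V)_x,
\end{equation}
where
$$
\cN_j(\phi):=A\,\partial_\theta\big[\zeta(W_j+\phi_\theta/\tau)-\zeta(W_j)\big],\qquad W_j:=\frac{V(t,x_0+\lambda\theta)-v_j}\tau .
$$

\emph{Step 1: the profile.} Take $\Psi\in C_c^\infty(\R)$ with $\Psi=1-\theta^k$ near $0$ and $\Psi<1$ for $\theta\ne0$. We may assume that its moments of orders $0,\dots,2n$ vanish. Indeed, they can be cancelled by a function of size $O(1/r)$ supported in $(r,2r)$, with $r$ large. Hence $\Psi=\psi^{(2n+1)}$ for some $\psi\in C_c^\infty(\R)$. For $z\in\R^{k-1}$ with $|z|\le1$, put
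$$
\psi_z:=\psi+\chi(\theta)\sum_{i=1}^{k-1}z_i\frac{\theta^{2n+1+i}}{(2n+1+i)!}.
$$
All perturbations below vanish for $t\le s_0$ and for $\theta$ outside a fixed compact interval $Q$. They depend continuously on $z$, and all estimates are uniform in $z$.

\emph{Step 2: amplification.} Let $\omega_0$ be smooth, zero for $t\le s_0$ and positive for $t>s_0$. Put $\phi_0:=\rho_0\omega_0(t)\psi_z(\theta)$. We construct $\phi_1,\dots,\phi_n$ such that, as $\lambda\to0$,
\begin{equation}\label{amp}
\rho_j^{-1}\phi_j\to\omega_j(t)\psi_z^{(2j)}(\theta)\quad\text{in }C^\infty_{\rm loc}((s_j,T]\times\R),
\end{equation}
where $\omega_j(t):=\kappa_j^{-1}\omega_{j-1}(s_j)e(t-s_j)$. We normalize $\omega_0$ so that $\omega_n(\tilde t_0)=1$.

If $|\phi_\theta|\le\tau/2$, then $\cN_j(\phi)$ is supported in $B_j:=[s_j,s_j+4\tau/\kappa_j]\times Q$. Write $O_j(\rho)$ for a function that is $O(\rho)$ on $B_j$ together with all its derivatives in $\tau\partial_t$ and $\partial_\theta$. We have
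$$
W_j=\kappa_j(t-s_j)/\tau+O_j(\tau+\lambda/\tau).
$$
If two functions of size $O_j(\lambda)$ differ by $O_j(\rho)$, then their images under $\cN_j$ differ by $O_j(A\rho/\tau)$. Moreover, $I^\alpha$ maps a function of size $O_j(\rho)$ supported in $B_j$ to one of size $O_j(\tau^\alpha\rho)$. Since $\phi_{j-1}=O_j(\rho_{j-1})$ and $A\tau^\beta=A^{-1}$, the iterates
$$
\eta^0:=0,\qquad\eta^{i+1}:=I^\alpha\cN_j(\phi_{j-1}+\eta^i)
$$
satisfy $\eta^{i+1}-\eta^i=O_j(A^{-i-1}\rho_{j-1})$ and $\da\eta^i=O_j(\rho_j/\tau)$. On the whole of $[0,T]$, it follows that $\eta^i_\theta=O(\rho_j)$ and $\eta^i_{\theta t}=O(\lambda/\tau)$. In particular, the condition $|\phi_\theta|\le\tau/2$ holds throughout.

Fix $N$, independent of $\lambda$, with $A^{1-N}\le\tau\lambda^m$, and set $\phi_j:=\phi_{j-1}+\eta^N$. Then
\begin{equation}\label{resj}
\da(\phi_j-\phi_{j-1})-\cN_j(\phi_j)=O_j(\lambda^m),
\end{equation}
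and the left-hand side vanishes outside $B_j$. Linearizing $\zeta$ and using $\int\zeta'=1$, we find that
$$
\int\da\eta^N\,dt=A\kappa_j^{-1}\partial_\theta^2\phi_{j-1}(s_j,\cdot)+o(\rho_j)\quad\text{in }C^\infty(Q).
$$
Since $B_j$ shrinks to $\{s_j\}\times Q$ and $\rho_{j-1}=o(\rho_j)$, this proves \eqref{amp}.

Take $\phi:=\phi_n$. We have $\phi=\phi_j$ on $B_j$, and hence $\cN_j(\phi)=\cN_j(\phi_j)$. By \eqref{resj} and $\rho_0\le\lambda^{m+1}$, the expression \eqref{res} is $O(\lambda)$ in $C^m$. Furthermore, $\phi_\theta$ and $\phi_{\theta t}$ tend to $0$ uniformly. So \eqref{supp} holds, and $\tilde u_{xt}>0$ wherever $\tilde u_x\ge\ell$.

\emph{Step 3: the choice of $z$.} Since $V_x(\tilde t_0,x_0)=0$, \eqref{amp} yields
$$
\Theta_z(\theta):=\lambda^{-1}\big(\tilde u_x(\tilde t_0,x_0+\lambda\theta)-L_1\big)=\psi_z^{(2n+1)}(\theta)+o(1)\quad\text{in }C^k(Q).
$$
The continuous map $z\mapsto(\Theta_z^{(i)}(0))_{1\le i<k}$ thus equals $z+o(1)$. By Brouwer's theorem it has a zero, and this zero is $o(1)$. For this choice of $z$ we have $\Theta_z\to\Psi$ in $C^k(Q)$. So, for small $\lambda$, $\Theta_z$ has its unique maximum on $Q$ at $0$, with $\Theta_z(0)>0$ and $\Theta_z^{(k)}(0)<0$. Outside $x_0+\lambda Q$ we have $\tilde u_x(\tilde t_0,\cdot)\le L_1$. This gives \eqref{flat} with $\tilde L=L_1+\lambda\Theta_z(0)$, and $(\tilde t_0,T,L_1,\tilde u,\tilde\sigma)$ is the required extension.
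\end{proof}

\begin{proposition}[Raising the stress]\label{P:stress}
Let $\cC$ be a configuration, $m\in\N$, $\vep>0$ and $\Sigma>\sigma(\ell)$. Then $\cC$ has an $(m,\vep)$-extension with
$$
L\le\tilde\ell<\tilde L\le L+\vep,\qquad\tilde\sigma(\tilde\ell)=\Sigma .
$$
\end{proposition}

\begin{proof}
Fix an even $k>2/\beta$. Applying Lemma \ref{L:flat} first with a small tolerance, we may assume that $\cC$ itself satisfies \eqref{flat} and that still $H:=\Sigma-\sigma(\ell)>0$. Put $V:=u_x$ and $\kappa:=V_t(t_0,x_0)>0$. For small $\tau>0$, set
$$
\varsigma(v):=H\zeta\Big(\frac{v-L}{\kappa\tau}\Big),\qquad W(s,\theta):=\frac{V(t_0+\tau s,x_0+\tau^{1/k}\theta)-L}{\kappa\tau},\quad0\le s\le4 .
$$
For $t\le t_0$ we have $V\le L$, and so $\varsigma(V)=0$. By \eqref{flat}, $W\le Cs-c\theta^k$. Hence the set $B:=\{W\ge1\}$ is bounded uniformly in $\tau$ and does not meet $\{s=0\}$. On bounded sets, $W$ is bounded in $C^\infty$ and $W_s\to1$ as $\tau\to0$, again by \eqref{flat}.

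For $\varphi=\kappa\tau^{1+1/k}\Phi(s,\theta)$, extended by zero for $t\le t_0$, the right-hand side of \eqref{diff} equals
$$
\kappa\tau^{1+1/k-\alpha}\big(\partial_s^\alpha\Phi-\mu\,\partial_\theta[\zeta(W+\Phi_\theta)]\big),\qquad\mu:=H\kappa^{-1}\tau^{\beta-2/k}.
$$
Define $\Phi^0:=0$ and $\Phi^{i+1}:=\mu I^\alpha\partial_\theta[\zeta(W+\Phi^i_\theta)]$. Since $B$ is invariant under increasing $s$, every $\Phi^i$ is supported in $B$. By induction, $\Phi^{i+1}-\Phi^i=O(\mu^{i+1})$ in $C^\infty$. So for $\Phi=\Phi^N$ the expression in parentheses is $O(\mu^{N+1})$ in $C^\infty$. As $\beta-2/k>0$, we can fix $N$ so that the error tends to $0$ in $C^m([0,t_0+4\tau]\times\Ob)$.

Finally, $\Phi=O(\mu)$ in $C^2$ and $W(3,0)\to3$. Therefore
$$
(t_0+3\tau,\ t_0+4\tau,\ L+2\kappa\tau,\ u+\varphi,\ \sigma+\varsigma)
$$
is a configuration of level $L+O(\tau)$ which satisfies \eqref{supp}. For small $\tau$ it is the required extension.
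\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Start from the configuration $\cC_0$ defined after \eqref{init}, with $\sigma_0(L_0)\le\sigma_0(M)+\vep/4$. We construct configurations $\cC_n$ with levels $L_n$ such that $\Sigma_n:=\sigma^n(\ell_n)$ satisfies
\begin{equation}\label{invt}
\sigma_0(L_n)-\vep/4\le\Sigma_n\le\sigma_0(\ell_n).
\end{equation}
This holds for $n=0$. Given $\cC_n$, let $h_n$ be the largest number in $(0,1]$ such that
$$
\sigma_0(L_n+3h_n)\le\sigma_0(L_n)+\vep/4 .
$$
Apply Proposition \ref{P:strain} with $h=h_n$ and a small tolerance. We reach a level $L_*\in(L_n+h_n,L_n+2h_n]$, while the stress law stays strictly below $\sigma_0(L_*)$. Next apply Proposition \ref{P:stress} with $\Sigma=\sigma_0(L_*)$. With $m=n+1$ and small tolerances in both steps, we obtain an $(n+1,2^{-n})$-extension $\cC_{n+1}$ of $\cC_n$ such that
$$
L_*\le\ell_{n+1}<L_{n+1}\le L_n+3h_n,\qquad\Sigma_{n+1}=\sigma_0(L_*).
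$$
So \eqref{invt} holds for $n+1$. If $(L_n)$ were bounded, then $(h_n)$ would be bounded away from zero, which contradicts $L_{n+1}>L_n+h_n$. Hence $\ell_n\to\infty$.

On $[\ell_n,\ell_{n+1}]$, both $\sigma^\infty$ and $\sigma_0$ take values in $[\Sigma_n,\sigma_0(L_{n+1})]$, an interval of length at most $\vep/2$. They differ by at most $\vep/4$ on $[M,\ell_0]$, and they coincide on $(-\infty,M]$. Lemma \ref{L:lim}, with $\vep/2$ in place of $\vep$, now provides $\sigma$ and $f$ with all the required properties.
\end{proof}

\end{document}
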